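\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_{\infty}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Eq}{\operatorname{Eq}}

\title{Enumeration in Automatic Sequences\\ by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charlier, Rampersad, and Shallit
that the number of length-$n$ factors of a $k$-automatic sequence is
$(\N,k)$-regular. It uses only the finiteness of the $k$-kernel and
division with remainder. The same calculation proves the general,
effective form of the theorem, in which one counts the solutions of any
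first-order formula. Linear bounds and the extension to Pisot numeration
systems follow as corollaries.
\end{abstract}

\section{Introduction}

Consider an infinite word $\x=\x[0]\x[1]\x[2]\cdots$ on a finite
alphabet. It is \emph{$k$-automatic} if some finite automaton, fed the
base-$k$ digits of $n$, outputs $\x[n]$ \cite{AS03}. Its \emph{factor
complexity} $\rho_{\x}(n)$ is the number of distinct words
$\x[i]\cdots\x[i+n-1]$ with $i\ge0$.

For example, the Thue--Morse word $\mathbf{t}=\mathtt{01101001}\cdots$ is
$2$-automatic. Its complexity begins $1,2,4,6,10,12,16$, and for $n\ge2$
it satisfies \cite{Brlek}
\[
\rho_{\mathbf t}(2n)=\rho_{\mathbf t}(n)+\rho_{\mathbf t}(n+1),\qquad
\rho_{\mathbf t}(2n+1)=2\rho_{\mathbf t}(n+1).
\]

Moss\'e \cite{Mosse} found recurrences of this kind for fixed points of
uniform morphisms. The main enumeration theorem of Charlier, Rampersad,
and Shallit \cite[\S9]{CRS} states that $\rho_{\x}$ is $(\N,k)$-regular
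for every $k$-automatic $\x$. That is, it is governed by a finite system
of such recurrences with non-negative integer coefficients. Their method
is effective, and applies to any quantity that counts the solutions of a
first-order formula. Carpi and D'Alonzo \cite{CD} proved independently
that $\rho_{\x}$ is $k$-regular, and Go\v{c}, Schaeffer, and Shallit
\cite{GSS} later built on \cite{CRS} to show that it is $k$-synchronized.

The proof in \cite{CRS} counts the positions $i$ at which a factor of
length $n$ occurs for the first time. It has four steps:
\begin{itemize}
\item[(a)] build an automaton for the pairs $(n,i)$, using the
B\"uchi--Bruy\`ere theorem;
\item[(b)] recode, so that each pair has exactly one representation;
\item[(c)] count paths, treating the digits of $i$ beyond the end of $n$
as $\epsilon$-transitions, which leads to matrices with possibly infinite
entries;
\item[(d)] remove the infinite entries.
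\end{itemize}
Later accounts \cite{Charlier,CCS,Shallit} also pass from a formula to an
automaton and then to a linear representation, and this remains the
method in use; see, for example, \cite{Bell}.

In this paper we keep the idea of first occurrences, and replace the four
steps by one operation: \emph{divide every variable by the same power of
$k$}. Dividing the variable being counted gives the recurrences. Dividing
the other variables shows that finitely many recurrences suffice.

The proof of the main theorem is in Section~\ref{sec:enum}, and depends
on nothing that comes after it. The general and effective form is in
Section~\ref{sec:logic}. The remaining sections give consequences.

We fix an integer $k\ge2$, and $q$ always denotes a power $k^e$ with
$e\ge0$. We put $\N=\{0,1,2,\ldots\}$ and $\Sigma_q=\{0,\ldots,q-1\}$, and
we write $\Ni$ for the semiring $\N\cup\{\infty\}$, in which
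$0\cdot\infty=0$. The symbol $[c<b]$ stands for $1$ if $c<b$ and for $0$
otherwise.

\section{Kernels and $(R,k)$-regular sequences}

The \emph{sections} of a function $F$ on $\N^d$ are the functions
\[
F_{q,r}(v)=F(qv+r),\qquad r\in\Sigma_q^d ,
\]
and the set $K(F)$ of all sections is the \emph{kernel} of $F$. Likewise,
the sections of a set $S\subseteq\N^d$ are the sets
$S_{q,r}=\{v: qv+r\in S\}$. A section of a section is a section, since
$(F_{q,r})_{q',r'}=F_{qq',\,qr'+r}$.

It is classical that a $k$-automatic sequence has finite kernel
\cite[Thm.~6.6.2]{AS03}. Indeed, for $n\ge1$ the expansion of $k^en+r$
consists of that of $n$ and the $e$ digits of $r$. So $\x_{k^e,r}$ is
determined by $\x[r]$ and by the map that these $e$ digits induce on the
states of the automaton.

\begin{definition}
Let $R$ be $\N$ or $\Ni$. A sequence is \emph{$(R,k)$-regular} if it is an
$R$-linear combination of sequences $f_1,\ldots,f_s:\N\to R$ such that
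each $(f_j(kn+a))_{n\ge0}$, for $a\in\Sigma_k$, is again an $R$-linear
combination of $f_1,\ldots,f_s$.
\end{definition}

This is the first of the equivalent definitions in \cite[\S5]{CRS}. If
$V(n)$ is the column vector of the $f_j(n)$, it says that $f(n)=zV(n)$ and
$V(kn+a)=B_aV(n)$ for a row vector $z$ and matrices $B_a$ over $R$.
Iterating gives the \emph{linear representation}
\begin{equation}\label{eq:rep}
f(a_0+a_1k+\cdots+a_{e-1}k^{e-1})=zB_{a_0}B_{a_1}\cdots B_{a_{e-1}}V(0),
\end{equation}
valid for every string of digits, canonical or not.

\section{Enumeration}\label{sec:enum}

For $S\subseteq\N\times\N^m$, let
\[
f_S(n)=\bigl|\{i\in\N^m:(n,i)\in S\}\bigr|\in\Ni .
\]

\begin{lemma}\label{lem:count}
If $S$ has finite kernel, then $f_S$ is $(\Ni,k)$-regular. If moreover
all values of $f_S$ are finite, then $f_S$ is $(\N,k)$-regular.
\end{lemma}

\begin{proof}
Sort the $i$ by their remainder $b$ modulo $q$. For every set
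$T\subseteq\N\times\N^m$, every $n\ge0$ and every $a\in\Sigma_q$, this
gives
\begin{equation}\label{eq:split}
f_T(qn+a)=\sum_{b\in\Sigma_q^m} f_{T_{q,(a,b)}}(n).
\end{equation}
With $q=k$, these are the required recurrences for the finitely many
sequences $f_T$, $T\in K(S)$. With $T=S$, the identity shows that
$f_{S_{q,(a,b)}}(n)\le f_S(qn+a)$. So if $f_S$ takes its values in $\N$,
then all these sequences do.
\end{proof}

\begin{theorem}\label{thm:main}
The factor complexity of a $k$-automatic sequence $\x$ is
$(\N,k)$-regular.
\end{theorem}

\begin{proof}
Each factor has exactly one first occurrence, so $\rho_{\x}=f_S$, where
\[
S=\{(n,i):\text{no $j<i$ satisfies $\x[i+t]=\x[j+t]$ for all $t<n$}\}.
\]
As $\rho_{\x}(n)$ is finite, by Lemma~\ref{lem:count} it suffices to show
that $S$ has finite kernel.

Let $Y$ be the set of all sequences $\x_{q,r}=(\x[qn+r])_{n\ge0}$, where
$q$ is a power of $k$ and $0\le r<2q$. Each is a member of $K(\x)$,
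possibly with its first term removed, so $Y$ is finite. For
$P\subseteq Y\times Y\times\{0,1\}$ and $\delta\in\{0,1\}$, let
$E(P,\delta)$ be the set of pairs $(n,i)$ such that
\[
\exists j<i+\delta\quad\forall(\mathbf u,\mathbf v,\varepsilon)\in P\quad
\forall t<n+\varepsilon\quad \mathbf u[i+t]=\mathbf v[j+t].
\]
There are finitely many sets $E(P,\delta)$.

Now take any $q$ and any $a,b\in\Sigma_q$. Write the two quantified
variables in the definition of $S$ as $qj+c$ and $qt+s$, with
$c,s\in\Sigma_q$. The inequality $qj+c<qi+b$ means $j<i+[c<b]$, and
$qt+s<qn+a$ means $t<n+[s<a]$. Hence $(qn+a,qi+b)\notin S$

\smallskip
iff
\smallskip

\noindent there are $c\in\Sigma_q$ and $j<i+[c<b]$ such that for all
$s\in\Sigma_q$ and $t<n+[s<a]$ we have
$\x[q(i+t)+b+s]=\x[q(j+t)+c+s]$

\smallskip
iff
\smallskip

\noindent $(n,i)$ lies in $\bigcup_{c\in\Sigma_q}E(P_c,[c<b])$, where
\[
P_c=\{(\x_{q,b+s},\ \x_{q,c+s},\ [s<a]) : s\in\Sigma_q\}
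\subseteq Y\times Y\times\{0,1\}.
\]

So every section of $S$ is the complement of a union of sets
$E(P,\delta)$, and there are only finitely many such unions.
\end{proof}

\begin{example}
To see why no special treatment is needed when $i$ has more digits than
$n$, take $k=2$ and $T_c=\{(n,i):i<2n+c\}$ for $c=0,1,2$. Writing $f_c$
for $f_{T_c}$, we get from \eqref{eq:split}, for $a\in\{0,1\}$,
\begin{align*}
f_0(2n+a)&=2f_a(n),\\
f_1(2n+a)&=f_a(n)+f_{a+1}(n),\\
f_2(2n+a)&=2f_{a+1}(n).
\end{align*}
Thus $f_1(1)=f_1(0)+f_2(0)=1+2=3$. Counting the accepting paths of length
one in an automaton for $T_1$ would miss the solution $i=2$. Here it is
already included in the initial value $f_2(0)$.
\end{example}

\begin{remark}
Splitting a sum by remainders is an old device; Allouche and Shallit
\cite{AS92} use it for convolutions of $k$-regular sequences. Also, the
matrices $B_a$ given by \eqref{eq:split} are the familiar ones that count
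transitions. The saving in Lemma~\ref{lem:count} comes from letting each
coordinate of $V(n)$ count integers of all lengths, rather than paths of a
given length. This makes steps (b) and (c) unnecessary. Step (d)
disappears because each coordinate is a summand of a value of $f_S$.
\end{remark}

\section{Connections with logic and decidability}\label{sec:logic}

Call a subset of $\N^d$ \emph{definable} if it is given by a first-order
formula whose variables range over $\N$ and whose atoms have the form
$u+v=w$ or $\x[u]=\alpha$. Here $\alpha$ is a letter and $\x$ is any of
finitely many given $k$-automatic sequences. Order, constants,
subtraction, compound indices, and comparisons of letters can all be
expressed by such formulas.

To state effective results we need a finite description of a kernel. A
\emph{table} for $S\subseteq\N^d$ is a finite list of subsets of $\N^d$,
beginning with $S$ and possibly with repetitions, that records for each
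entry $T$
\begin{itemize}
\item[(i)] for each $r\in\Sigma_k^d$, an arrow labeled $r$ to an entry
equal to $T_{k,r}$;
\item[(ii)] whether $T$ contains the origin.
\end{itemize}
Algorithms handle only the finite data (i) and (ii). Following the $e$
digits of $r\in\Sigma_{k^e}^d$, lowest first, leads from $T$ to
$T_{k^e,r}$, which contains the origin iff $r\in T$. In particular, the
entries reachable from $S$ make up $K(S)$. A table is thus the same thing
as a deterministic automaton that reads the lowest digit first and whose
answer is unaffected by padding with zeroes. We take each $\x$ to be given
by tables for the sets $\{u:\x[u]=\alpha\}$; the usual input conventions
convert effectively to this one \cite[\S5.2]{AS03}.

\begin{theorem}\label{thm:logic}
A table for a definable set can be computed from its formula. In
particular (the case $d=0$), the truth of a sentence is decidable.
\end{theorem}

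\begin{proof}
We use induction on the formula. For addition, list $A_0$, $A_1$,
$\emptyset$, where $A_c=\{(u,v,w):u+v+c=w\}$. The section of $A_c$ at the
digits $(r_1,r_2,r_3)$ is empty unless $r_1+r_2+c-r_3=kc'$ for an integer
$c'$. In that case $c'\in\{0,1\}$ and the section is $A_{c'}$. Only $A_0$
contains the origin.

To insert, permute, or identify variables, do the same to the coordinates
of the labels. Sections commute with Boolean operations, so for $\neg$ we
list the complements of the entries, and for $\wedge$ the pairwise
intersections of the entries of two tables.

Finally, write $\exists T=\{v:(v,i)\in T\text{ for some }i\in\N\}$.
Sorting the $i$ by their remainder, as in \eqref{eq:split}, gives
\[
(\exists T)_{k,r}=\bigcup_{b\in\Sigma_k}\exists\bigl(T_{k,(r,b)}\bigr).
\]
So we list all unions of the sets $\exists T$, and this identity supplies
the arrows. The set $\exists T$ contains the origin iff an entry
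containing the origin can be reached from $T$ along arrows with labels of
the form $(0,b)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:logic} is a form of the B\"uchi--Bruy\`ere theorem
\cite{BHMV}, and underlies the decidability results of \cite[\S2]{CRS}. We
claim no novelty for its proof, which is included for completeness.
Sections are the arithmetic counterpart of Brzozowski's derivatives
\cite{Brz}, and Traytel \cite{Traytel} based decision procedures on
derivatives of formulas. The fact that repeated terms in a union do not
matter, which ends the proof of Theorem~\ref{thm:main}, is also the
source of finiteness in those papers.
\end{remark}

We can now prove the enumeration theorem in its general form.

\begin{theorem}\label{thm:general}
Let $S\subseteq\N\times\N^m$ be definable. Then $f_S$ is
$(\Ni,k)$-regular, and it is $(\N,k)$-regular if all its values are
finite. A linear representation, over $\N$ in the latter case, can be
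computed from the formula.
\end{theorem}

\begin{proof}
Regularity follows from Theorem~\ref{thm:logic} and
Lemma~\ref{lem:count}. For the last claim, keep only the entries of the
table that are reachable from $S$, say $s$ of them. The recurrences
\eqref{eq:split} are read off the arrows, and it remains to compute the
numbers $f_T(0)$.

The canonical expansions of the $i$ with $(0,i)\in T$ correspond to the
paths from $T$ that use labels of the form $(0,b)$, end at an entry
containing the origin, and do not have $(0,0)$ as their last label. Such a
path of length greater than $s$ has a cycle before its last arrow. Then
$f_T(0)=\infty$, and deleting simple cycles leaves such a path with length
in $(s,2s]$. So $f_T(0)$ is found by inspecting the paths of length at
most $2s$.
\end{proof}

The set $S$ in the proof of Theorem~\ref{thm:main} is definable, so that
theorem is effective too.

\section{Applications to enumeration}

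The other measures of an automatic sequence treated in \cite[\S9]{CRS} are
instances of Theorem~\ref{thm:general}. The formulas below are essentially
the ones used there.

\begin{theorem}
Let $\x$ and $\y$ be $k$-automatic. Each of the following functions of $n$
is effectively $(\Ni,k)$-regular, and is $(\N,k)$-regular if its values
are finite:
\begin{itemize}
\item[(a)] the number of distinct length-$n$ factors of $\x$ that are
palindromes (respectively squares, unbordered, recurrent, factors of $\y$,
not factors of $\y$);
\item[(b)] the number of squares (or palindromes) of $\x$ that start, end,
or have their center at position $n$, and the supremum of their lengths;
\item[(c)] the recurrence function, appearance function, separator length,
and repetitivity index of $\x$;
\item[(d)] the permutation complexity of $\x$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Eq(i,j,n)$ be the formula $\forall t<n\ \ \x[i+t]=\x[j+t]$.

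(a) Count the $i$ that satisfy $\forall j<i\ \neg\Eq(i,j,n)$ together
with, respectively,
\begin{gather*}
\forall t<n\ \ \x[i+t]=\x[i+n-1-t],\\
\exists l\ge1\ \bigl(n=2l\wedge\Eq(i,i+l,l)\bigr),\\
\forall l\ge1\ \bigl(2l\le n\Rightarrow\neg\Eq(i,i+n-l,l)\bigr),\\
\forall h\ \exists j>h\ \ \Eq(i,j,n),\\
\exists j\ \forall t<n\ \ \x[i+t]=\y[j+t],
\end{gather*}
or the negation of the last formula.

(b) Let $L(n)$ be the set of lengths in question. By the formulas in (a),
the relation $l\in L(n)$ is definable. Count its solutions $l$ to get the
number. Count the $t$ with $\exists l\in L(n)\ t<l$ to get the supremum.

(c) Each function has the form $\min L(n)$, with $\min\emptyset=\infty$,
where $l\in L(n)$ means, respectively,
\begin{gather*}
\forall i,j\ \exists h\ge j\ \bigl(h+n\le j+l\wedge\Eq(i,h,n)\bigr),\\
\forall i\ \exists h\ \bigl(h+n\le l\wedge\Eq(i,h,n)\bigr),\\
\forall j<n\ \neg\Eq(n,j,l),\\
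l\ge1\wedge\exists i\ \Eq(i,i+l,n).
\end{gather*}
Count the $t$ with $\forall l\in L(n)\ t<l$.

(d) The lexicographic order on suffixes is defined by $i\prec j$ iff
$\exists t\ (\Eq(i,j,t)\wedge\x[i+t]<\x[j+t])$. Count the $i$ for which no
$j<i$ satisfies
$\forall s,t<n\ (i+s\prec i+t\Leftrightarrow j+s\prec j+t)$.
\end{proof}

\section{Linear bounds}

Identity \eqref{eq:split} also gives the bounds obtained by pumping in
\cite[\S10]{CRS}, including Cobham's estimate $\rho_{\x}(n)=O(n)$
\cite{Cobham}.

\begin{theorem}
Let $S\subseteq\N^2$ have finite kernel, and let $C$ be an upper bound for
the finite numbers among the $f_T(0)$, $T\in K(S)$. For each $n\ge1$,
either $f_S(n)=\infty$ or $f_S(n)\le Ckn$.
\end{theorem}

\begin{proof}
Choose $q$ with $n<q\le kn$. By \eqref{eq:split}, $f_S(q\cdot0+n)$ is a
sum of $q$ numbers $f_T(0)$. If the sum is finite, each of them is at most
$C$.
\end{proof}

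\section{Other numeration systems}

Let $U$ be a Pisot numeration system, that is, an increasing integer
sequence with $U_0=1$ satisfying a linear recurrence whose characteristic
polynomial is the minimal polynomial of a Pisot number. Let $(n)_U$ be the
greedy representation of $n$, lowest digit first. A sequence is
\emph{$U$-automatic} if a finite automaton computes its $n$th term from
$(n)_U$. A sequence $f$ is \emph{$(R,U)$-regular} if the series
$\sum_n f(n)\,(n)_U$ has a linear representation over $R$.

As in \cite[\S11]{CRS}, we quote one fact about these systems
\cite{FS,BH}: the set of greedy representations is regular, and so is the
set of triples $((u)_U,(v)_U,(u+v)_U)$, padded with zeroes to a common
length.

\begin{theorem}
Let $S\subseteq\N\times\N^m$ be first-order definable from addition and
$U$-automatic sequences. Then $f_S$ is $(\Ni,U)$-regular, and it is
$(\N,U)$-regular if all its values are finite.
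\end{theorem}

\begin{proof}
Take $k$ larger than every digit of the system, and let $\kappa(n)$ be the
value of $(n)_U$ read in base $k$. The map $\kappa$ is injective. The
images under $\kappa$ of $\N$, of the graph of addition, and of the sets
$\{u:\x[u]=\alpha\}$ are accepted by automata in base $k$, so they have
tables. Restricting all variables to $\kappa(\N)$, the induction in
Theorem~\ref{thm:logic} gives a table for $\kappa(S)$.

By Lemma~\ref{lem:count}, the sequence $f_{\kappa(S)}$ has a
representation \eqref{eq:rep} over the required semiring. On a word $w$
that does not end in $0$, its value is $f_S(n)$ if $w=(n)_U$, and $0$ if
$w$ is not a greedy representation. Now replace $z$, $B_0$, $B_a$ (for
$a\neq0$), and $V(0)$ by
\[
\begin{pmatrix}z&0\end{pmatrix},\qquad
\begin{pmatrix}0&B_0\\0&B_0\end{pmatrix},\qquad
\begin{pmatrix}B_a&0\\B_a&0\end{pmatrix},\qquad
\begin{pmatrix}V(0)\\0\end{pmatrix}.
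\]
This keeps those values, and gives $0$ on the words that end in $0$.
\end{proof}

\section{Closing remarks}

We have simplified the proof, but we do not claim a faster algorithm. If
$K(\x)$ has $s$ elements, then $|Y|\le2s$, so the proof of
Theorem~\ref{thm:main} gives a system of at most $2^{2^{8s^2+1}}$
sequences. The system does have a simple shape: by \eqref{eq:split}, every
right-hand side is a sum of exactly $k$ terms, as in the Thue--Morse
recurrences with which we began.

\begin{thebibliography}{99}

\bibitem{AS92}
J.-P. Allouche and J. Shallit.
The ring of $k$-regular sequences.
\emph{Theoret. Comput. Sci.} \textbf{98} (1992), 163--197.

\bibitem{AS03}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
Cambridge University Press, 2003.

\bibitem{Bell}
J. Bell.
Boxes in infinite words: complexity, automata, and point modules.
Preprint, arXiv:2611.21772, 2026.

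\bibitem{Brlek}
S. Brlek.
Enumeration of factors in the Thue--Morse word.
\emph{Discrete Appl. Math.} \textbf{24} (1989), 83--96.

\bibitem{BH}
V. Bruy\`ere and G. Hansel.
Bertrand numeration systems and recognizability.
\emph{Theoret. Comput. Sci.} \textbf{181} (1997), 17--43.

\bibitem{BHMV}
V. Bruy\`ere, G. Hansel, C. Michaux, and R. Villemaire.
Logic and $p$-recognizable sets of integers.
\emph{Bull. Belg. Math. Soc.} \textbf{1} (1994), 191--238.

\bibitem{Brz}
J. A. Brzozowski.
Derivatives of regular expressions.
\emph{J. ACM} \textbf{11} (1964), 481--494.

\bibitem{CD}
A. Carpi and V. D'Alonzo.
On factors of synchronized sequences.
\emph{Theoret. Comput. Sci.} \textbf{411} (2010), 3932--3937.

\bibitem{Charlier}
\'E. Charlier.
First-order logic and numeration systems.
In V. Berth\'e and M. Rigo, editors, \emph{Sequences, Groups, and Number
Theory}. Birkh\"auser, 2018.

\bibitem{CCS}
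\'E. Charlier, C. Cisternino, and M. Stipulanti.
Regular sequences and synchronized sequences in abstract numeration
systems.
\emph{European J. Combin.} \textbf{101} (2022), 103475.

\bibitem{CRS}
\'E. Charlier, N. Rampersad, and J. Shallit.
Enumeration and decidable properties of automatic sequences.
\emph{Internat. J. Found. Comput. Sci.} \textbf{23} (2012), 1035--1066.
Also arXiv:1102.3698.

\bibitem{Cobham}
A. Cobham.
Uniform tag sequences.
\emph{Math. Systems Theory} \textbf{6} (1972), 164--192.

\bibitem{FS}
C. Frougny and B. Solomyak.
On representation of integers in linear numeration systems.
In \emph{Ergodic Theory of $\mathbb{Z}^d$ Actions}, London Math. Soc.
Lecture Note Ser. 228, pp. 345--368. Cambridge University Press, 1996.

\bibitem{GSS}
D. Go\v{c}, L. Schaeffer, and J. Shallit.
Subword complexity and $k$-synchronization.
In \emph{Developments in Language Theory 2013}, Lecture Notes in Comput.
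Sci. 7907, pp. 252--263. Springer, 2013.

\bibitem{Mosse}
B. Moss\'e.
Reconnaissabilit\'e des substitutions et complexit\'e des suites
automatiques.
\emph{Bull. Soc. Math. France} \textbf{124} (1996), 329--346.

\bibitem{Shallit}
J. Shallit.
\emph{The Logical Approach to Automatic Sequences}.
London Math. Soc. Lecture Note Ser. 482. Cambridge University Press, 2022.

\bibitem{Traytel}
D. Traytel.
A coalgebraic decision procedure for WS1S.
In \emph{Computer Science Logic 2015}, LIPIcs 41, pp. 487--503. Schloss
Dagstuhl, 2015.

\end{thebibliography}

\end{document}
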